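# A short proof of the regularity of parametrized Hamiltonian stationary Legendrian varifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigati and Rivière proved that a parametrized Hamiltonian stationary Legendrian varifold in a Sasakian 5-manifold has constant multiplicity and is a smooth immersion away from isolated branch points and Schoen–Wolfson conical points. We give a short self-contained proof. It uses no induction on the multiplicity, no compactness theorem for integral varifolds and no previously known ε-regularity theorem. It also applies to real multiplicities.

## 1. Introduction

### The theorem

Let $(M^5,\alpha,g_M)$ be a Sasakian manifold, for example a closed one or the Heisenberg group. Let $d$ be its Carnot–Carathéodory distance, with balls $\mathcal B_r(\xi)$. Let $W_F$ be the contact vector field with $\alpha(W_F)=F$.

Let $\Sigma$ be a connected Riemann surface. Let $u\in W^{1,2}_{loc}(\Sigma,M)$ be weakly conformal and Legendrian ($u^*\alpha=0$), with locally precompact image. Let $N\in L^\infty_{loc}(\Sigma)$ satisfy $N\ge1$. Put $\mu=\frac12N|\nabla u|^2dw$, and let $P$ be the image of $du$, a Legendrian plane $\mu$-a.e.

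Following [R2, PR], we call $(\Sigma,u,N)$ a *parametrized Hamiltonian stationary Legendrian varifold* (PHSLV) if
$$\int_\omega \operatorname{div}_PW_F\,d\mu=0\qquad\text{for all }F\in C_c^\infty(M\setminus u(\partial\omega))\tag{S}$$
for $\omega=\{f>s\}$, for every $0\le f\in C_c^\infty(\Sigma)$ and a.e. $s>0$. In [R2, PR], $N$ is integer valued.

As in [PR], we assume that every point of $\Sigma$ has a neighbourhood $\Omega$ with
$$\mu\big(\Omega\cap u^{-1}(\mathcal B_r(\xi))\big)\le Cr^2\qquad\text{for all }\xi,\ r.\tag{G}$$
For closed $\Sigma$ this is automatic, by Lemma 1. For open $\Sigma$ it is the standing assumption (VIII.1) of the regularity theory in [PR], and we do not remove it.

The Schoen–Wolfson cones are parametrized by
$$v_{p,q}(re^{i\psi})=r^{\sqrt{pq}}\big(\sqrt q\,e^{ip\psi},\ i\sqrt p\,e^{-iq\psi}\big),\qquad p,q\in\{1,2,\dots\}.$$
The image is a plane exactly when $p=q$.

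**Theorem.** *Let $(\Sigma,u,N)$ be a PHSLV with $u$ nonconstant. Suppose that $\Sigma$ is closed or, more generally, that (G) holds. Then $N$ is a.e. constant, $u$ is continuous, and $u$ is a smooth immersion outside a locally finite set. At each point $a$ of that set, one of the following holds.*

1. *The map $u$ is smooth near $a$ and has a branch point at $a$.*
2. *There are $p\ne q$ with the following property. In a chart centred at $u(a)$ (see §2), consider the maps $\delta_{1/s(r)}u(a+r\,\cdot)$, where $s(r)^2=\int_{|w-a|<r}|\nabla u|^2$. Along any sequence $r\to0$, a subsequence converges to $(cRv_{p,q},0)$ for some $c>0$ and $R\in U(2)$. The convergence is in $C^0_{loc}\cap W^{1,2}_{loc}(\mathbb C)$ and in $C^\infty_{loc}(\mathbb C\setminus\{0\})$.*

### Previous work and what is new

Schoen and Wolfson [SW] proved this regularity for minimizers. For integer $N$, the Theorem is due to Pigati and Rivière [PR, Theorem I.8, stated precisely as Theorem VIII.1]. To my knowledge theirs is the only previous proof.

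They prove an Allard-type integrality theorem and a compactness theorem for PHSLVs. They then run a double induction on the density, during which they show that blow-ups exist at every point and converge strongly. They take the ε-regularity theorem from [SW]. Other ε-regularity theorems require minimality [O] or a single-valued harmonic phase [D].

The proof below avoids all of these steps. It has four new ingredients.

- A one-line identity gives the monotonicity estimate (Lemma 1).
- A capacity argument shows at the outset that $\mu$ is doubling, so blow-ups exist everywhere (Lemma 3).
- The Jordan curve theorem shows that tangent maps of a tangent map, away from its vertex, are homeomorphisms onto planes (Proposition 8).
- Our ε-regularity theorem assumes only small tilt and *topological degree one*. It needs no strong convergence, and constancy of $N$ is part of its conclusion (Lemma 9 and Proposition 10).

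Integrality of $N$ is never used. The extension to real $N$ appears to be new.

### Tools and credits

Besides Sobolev spaces, linear elliptic theory and elementary plane topology, we use the following classical facts. Here $D_r(a)\subset\mathbb C$ is a disc and $D_r=D_r(0)$.

**(T1) Capacity** [HK, V]. Suppose $\psi\in C^0\cap W^{1,2}(D_{2r})$ equals $0$ and $1$ respectively on two continua of diameter at least $\delta r$. Then $\int|\nabla\psi|^2\ge c(\delta)>0$.

**(T2) Gehring's lemma** [G, Ch. V]. Suppose the $L^2$ mean of a function on each disc is at most $C$ times its $L^1$ mean on the doubled disc. Then for some $q_0>2$ its $L^{q_0}$ means are bounded in the same way by its $L^2$ means.

**(T3) Stoïlow's theorem** [LP]. A continuous open map from a planar domain to $\mathbb R^2$ with discrete fibres is a homeomorphism followed by a holomorphic function.

**(T4) Quasiconformal maps** [V]. A planar homeomorphism with bounded linear dilatation is quasiconformal, and so is its inverse. Both preserve null sets and have an invertible differential a.e. If the differential is a.e. conformal, the map is holomorphic or antiholomorphic.

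**(T5) Schauder theory.** Let $\mathcal A(x,y,S)$ be smooth, and uniformly convex in $S$ for $|S|\le s_0$. A critical point $f\in C^{2,3/4}$ of $\int\mathcal A(x,Df,D^2f)\,dx$ with $|D^2f|\le s_0$ is smooth, with interior estimates. This follows by applying the linear estimates of [ADN] to difference quotients.

In §6 we also use the equations of a smooth Hamiltonian stationary surface and the Hartman–Wintner theorem. We state them there.

Several ideas are borrowed, although everything needed from them is proved here. The functions $t$ and $\theta$, the biharmonic linearization and the treatment of branch points come from [SW]. Cutting off $\theta$ comes from [R1], and the regularization $\zeta+s^2$ from [FS]. The continuity argument, the counting of fibres, several test functions and the reduction of second blow-ups to half-planes follow [PR]. Plane topology is used to exclude junctions in [PR0]. Lemma 3(b) is the branched quasisymmetry of [GW], proved in the manner of [HK]. Lemma 9 follows the excess decay scheme of De Giorgi and Allard [A]. The mollification in Proposition 10 is modelled on [CET].

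Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\simeq$ denotes comparability.

## 2. Monotonicity and continuity

### Charts

Let $\mathbb H=\mathbb C^2\times\mathbb R$ be the Heisenberg group. It has coordinates $(z,\varphi)$ with $z=x+iy$, contact form $-d\varphi+x\cdot dy-y\cdot dx$, and dilations $\delta_\lambda(z,\varphi)=(\lambda z,\lambda^2\varphi)$. We identify horizontal vectors with their projections to $\mathbb C^2$, so Legendrian planes become Lagrangian planes.

Let $\nabla^HF\in\mathbb C^2$ be the Euclidean horizontal gradient of $F$, and $\nabla^PF$ its projection to $P$. For a Euclidean orthonormal basis $e_1,e_2$ of $P$, put
$$X_F=i\nabla^HF,\qquad \mathcal DF=\sum_j\langle e_j,D_{e_j}X_F\rangle .$$

The local quotient of $M$ by the Reeb flow is a Kähler surface. By Darboux's theorem, $M$ is therefore locally an open subset of $\mathbb H$ with $g_M=g(z)+\alpha^2$, where $g$ is a Kähler metric with Kähler form $\sum dx_j\wedge dy_j$.

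A left translation and a linear symplectic map send a given point $\xi$ to $0$ and make $g(0)$ Euclidean. We call the result a *chart centred at $\xi$*. It is determined by the Darboux chart up to $U(2)$, with uniform bounds for $\xi$ in a compact set.

The $z$-component of $2W_F$ is $X_F$, and $\alpha$ vanishes on $P$. So for a $g$-orthonormal basis $e'_j$ of $P$,
$$2\operatorname{div}_PW_F=\sum_j g(e'_j,D_{e'_j}X_F)+\tfrac12(D_{X_F}g)(e'_j,e'_j).$$
Hence
$$|2\operatorname{div}_PW_F-\mathcal DF|\le\kappa\big(|z|\,|\nabla^PX_F|+|X_F|\big),\qquad\kappa=C\sup|Dg|.\tag{2.1}$$

### The basic identity

Let $\zeta=\frac12|z|^2+i\varphi$. Then $|\zeta|\simeq d(\xi,\cdot)^2$, and $d\zeta=\bar z\cdot dz$ on horizontal vectors. For $s\ge0$ write
$$\log(\zeta+s^2)=t_s+i\theta_s,\qquad|\theta_s|\le\pi/2,\qquad t=t_0,\quad\theta=\theta_0.$$
With $Z=z/(\bar\zeta+s^2)$ we have $\nabla^Ht_s=Z$ and $\nabla^H\theta_s=iZ$. Since $e_1,e_2$ is a unitary basis of $\mathbb C^2$,
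$$\sum_j\bar e_j\cdot D_{e_j}Z=\frac2{\bar\zeta+s^2}-\sum_j(D_{e_j}t_s-iD_{e_j}\theta_s)^2,\qquad|\nabla^Pt_s|^2+|\nabla^P\theta_s|^2=|Z|^2 .$$
Taking real and imaginary parts gives
$$\mathcal D(-\theta_s)=\frac{2s^2}{|\zeta+s^2|^2}+2|\nabla^P\theta_s|^2,\qquad \mathcal Dt=-\frac{2\sin\theta}{|\zeta|}-2\nabla^Pt\cdot\nabla^P\theta.\tag{2.2}$$

**Lemma 1.** *There is $R_0>0$ with the following property. Let $R\le R_0$, and let $\mathbf V$ be a finite measure on the Legendrian planes over $\mathcal B_R=\mathcal B_R(\xi)$, with $\int\operatorname{div}_PW_F\,d\mathbf V=0$ for all $F\in C_c^\infty(\mathcal B_R)$. Let $m(r)$ be its mass over $\mathcal B_r$. Then*
$$\sup_{r\le R}\frac{m(r)}{r^2}+\int_{\mathcal B_{cR}\setminus\{\xi\}}|\nabla^P\theta|^2d\mathbf V\le C\,\frac{m(R)}{R^2}.$$

*Proof.* Let $\chi$ be a cutoff function of $|\zeta|/R^2$ that equals $1$ on $\mathcal B_{cR}$ and is supported in $\mathcal B_R$. Test with $F=-\chi\theta_s$, where $0<s\le R$.

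Outside $\mathcal B_{cR}$ we have $|\mathcal DF|\le CR^{-2}$. The error (2.1) is at most $C/(d(\xi,\cdot)+s)$. By dyadic decomposition, its integral is at most $CR\,\Theta(s)$, where $\Theta(s)=\sup_{s\le r\le R}m(r)/r^2<\infty$. So (2.2) gives
$$\frac{m(s)}{s^2}+\int_{\mathcal B_{cR}}|\nabla^P\theta_s|^2d\mathbf V\le C\frac{m(R)}{R^2}+CR\,\Theta(s).$$
Taking suprema bounds $\Theta(s)$ by the right-hand side. For $R_0$ small the last term is absorbed. Now let $s\to0$ and use Fatou's lemma. ∎

For closed $\Sigma$, taking $\omega=\Sigma$ in (S) gives (G).

**Lemma 2.** *The map $u$ is continuous, and $(\operatorname{diam}u(D_r(a)))^2\le C\mu(D_{2r}(a))$ for small coordinate discs. Condition (S) holds for every open $\omega\Subset\Sigma$. If $a\in\omega$ and $r\le\min\{R_0,d(u(a),u(\partial\omega))\}$, then*
$$\mu\big(\omega\cap u^{-1}(\mathcal B_r(u(a)))\big)\ge cr^2.\tag{L}$$

*Proof.* On almost every line, $u$ is an absolutely continuous horizontal curve. So its composition with a $1$-Lipschitz function on $(M,d)$ is in $W^{1,2}_{loc}$, with gradient at most $|\nabla u|$.

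First let $\omega$ satisfy (S). Let $a\in\omega$ be an $L^2$ Lebesgue point of $u$ and $|\nabla u|$, with $\lambda=|\nabla u(a)|>0$. Poincaré's inequality on dyadic discs shows that the mean of $d(u(a),u)$ on $D_s(a)$ is at most $C\lambda s$ for small $s$. Thus $d(u(a),u)<2C\lambda s$ on at least half of $D_s(a)$, and this set has mass at least $c\lambda^2s^2$. Lemma 1 now gives (L) at $a$.

Given a small disc $D_{2r}$, choose $\rho\in(r,2r)$ so that $\omega=D_\rho$ satisfies (S) and the trace of $u$ is a horizontal curve of length at most $C\mu(D_{2r})^{1/2}$. By the previous paragraph, the function
$$\big(d(u,u(\partial\omega))-C\mu(\omega)^{1/2}\big)_+\in W_0^{1,2}(\omega)$$
vanishes a.e. on $\{\nabla u\ne0\}$. Its gradient is therefore zero a.e., so it vanishes. This proves the diameter bound and continuity.

For a general $\omega$, apply (S) with an $f\in C_c^\infty(\omega)$ equal to $1$ on the compact set $\omega\cap u^{-1}(\operatorname{spt}F)$.

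For a general $a$, consider the component of $\omega\cap u^{-1}(\mathcal B_{r/2}(u(a)))$ containing $a$. If $u$ were constant on it, it would be open and closed in $\Sigma$. So it contains a Lebesgue point as above. Apply (L) there with radius $r/2$. ∎

By cutting off, we may test (S) with any $F$ that is smooth near $u(\bar\omega)$ and vanishes near $u(\partial\omega)$.

## 3. Doubling and blow-ups

Fix a point of $\Sigma$ and a conformal coordinate $w$ centred there. Fix a disc $\Omega\ni0$ on which (G) holds, $N$ is bounded and $u$ has small oscillation. Constants may now depend on these data. Put
$$L(a,r)=\operatorname{diam}u(D_r(a)).$$

**Lemma 3.** *The following hold when $|a|+r$ is small.*

*(a) If $\omega\Subset\Omega$ is open, $\xi\in u(\Omega)$ and $u(\partial\omega)\subset\mathcal B_\ell(\xi)$, then $\mu(\omega)\le C\ell^2$ and $u(\omega)\subset\mathcal B_{C\ell}(\xi)$.*

*(b) If $K\subset\bar D_r(a)$ is a continuum with $\operatorname{diam}K\ge\delta r$, then $0<L(a,r)\le C_\delta\operatorname{diam}u(K)$.*

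*(c) There is $q_0>2$ such that, with $L=L(a,r)$ and $0<\tau\le1$,*
$$\mu(D_r(a))\simeq L^2,\qquad r^{-2}\!\int_{D_r(a)}|\nabla u|^{q_0}\le C(L/r)^{q_0},\qquad c\tau^CL\le L(a,\tau r)\le C\tau^cL.$$

*Proof.* (a) In a chart centred at $\xi$, test with $F=-(1-\chi)\varphi$. Here $\chi$ is a cutoff function of $|\zeta|/\ell^2$, equal to $1$ on $\mathcal B_\ell$ and supported in $\mathcal B_{C\ell}$.

We have $X_{-\varphi}=z$ and $\mathcal D(-\varphi)=2$. Since $|z|$ is small, (2.1) gives $2\operatorname{div}_PW_F\ge1$ outside $\mathcal B_{C\ell}$. Inside that ball, $\operatorname{div}_PW_F\ge-C$. Hence $\mu(\omega)\le C\ell^2$ by (G). The second claim follows from (L).

(b) Take $\xi\in u(K)$ and any $\ell>\operatorname{diam}u(K)$, and suppose $L>0$. Some $b\in\bar D_r(a)$ has $d(\xi,u(b))\ge L/2$. For small $c$, part (a) shows that the component of $\{d(\xi,u)>cL\}$ containing $b$ is not contained in $D_{3r/2}(a)$. So it contains a path $K'\subset D_{2r}(a)$ of diameter at least $r/2$.

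Suppose that $\Lambda=\log(cL/\ell)>1$. The function
$$\psi=\min\{\Lambda,\ \log_+(d(\xi,u)/\ell)\}$$
equals $0$ on $K$ and $\Lambda$ on $K'$. By (G), each dyadic shell around $\xi$ contributes at most $C$ to its energy. With (T1),
$$c_\delta\Lambda^2\le\int_{D_{2r}(a)}|\nabla\psi|^2\le C\Lambda .$$
Thus $\Lambda\le C_\delta$, which is the upper bound in (b).

This bound holds near every point of $\Sigma$. It shows that the open set where $u$ is locally constant is also closed. That set is therefore empty, so $L>0$.

(c) Part (b) gives $L(a,2r)\le CL(a,r)$, hence the lower bound for $L(a,\tau r)$. With (G) and Lemma 2, it also gives $\mu(D_r(a))\simeq L^2$.

By (a), $\mu(D_r(a))^{1/2}\le C\int_{\partial D_\rho(a)}|\nabla u|$ for a.e. $\rho\in(r,2r)$. Averaging in $\rho$ gives the hypothesis of (T2), and the $L^{q_0}$ bound follows. Hölder's inequality then gives $\mu(D_{\tau r}(a))\le C\tau^{2-4/q_0}L^2$. ∎

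By (b), we can fix $c_0\in(0,1)$ such that, for every path-connected set $K\ni a$,
$$\operatorname{diam}u(K)\le4c_0L(a,r)\quad\Longrightarrow\quad K\subset D_{r/2}(a).\tag{3.1}$$

### Blow-ups

The *zoom* of $u$ at $(a,r)$ is
$$u_{a,r}(w)=\delta_{1/L}\,u(a+rw),\qquad L=L(a,r),$$
written in a chart centred at $u(a)$. It is a PHSLV for the metric $g(Lz)$, with measure $\mu_{a,r}(E)=L^{-2}\mu(a+rE)$. It satisfies (2.1) with $\kappa\le CL$.

Take zooms $u_k$ with $|a_k|+r_k\to0$. Let $V_k$ be the image of their measure $\mu_k$ under $w\mapsto(w,P)$. By Lemma 3(c), along a subsequence $u_k$ converges locally uniformly to a map $U:\mathbb C\to\mathbb H$, and $V_k$ converges weakly to a measure $V$.

We call $(U,V)$ a *blow-up* and write $\nu$ for the projection of $V$ to $\mathbb C$. We do not claim that $U$ is conformal or that it determines $V$.

**Lemma 4.** *Let $(U,V)$ be a blow-up.*

*(a) If $\omega$ is bounded and open and $F$ vanishes near $U(\partial\omega)$, then $\int_\omega\mathcal DF\,dV=0$.*

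*(b) The estimates (G), (L), (3.1) and Lemma 3(b),(c) hold for $U$ and $\nu$, at all centres and radii, with uniform constants. In particular $\nu$ has full support.*

*(c) If $\nabla^PF=0$ holds $V$-a.e. over a connected open set, then $F\circ U$ is constant there.*

*(d) Zooms of blow-ups and limits of blow-ups are blow-ups.*

*(e) The map $U$ is proper and has finite fibres. Also, $0$ is isolated in $u^{-1}(u(0))$.*

*Proof.* The rescaled metrics converge to the standard one, so (a) and (b) pass to the limit. For (c), on small discs we have $\int|\nabla(F\circ u_k)|^2\le C\int|\nabla^PF|^2dV_k\to0$.

For (d), the zooms of $u_k$ at a fixed $(b,\rho)$ are zooms of $u$. They converge to the zoom of $U$, because the linear maps needed to recentre the charts can be chosen to tend to the identity. Limits are handled by a diagonal argument.

For (e), the components of $U^{-1}(\mathcal B_{2R}(\xi))$ are bounded, by (3.1) and Lemma 3(c). By (L), each one that meets $U^{-1}(\mathcal B_R(\xi))$ has mass at least $cR^2$. By (G) there are at most $C$ of these, so $U$ is proper. By (3.1), the component through a point of $U^{-1}(\xi)$ shrinks to that point as $R\to0$. So the fibre has at most $C$ points. The same count applies to $u$ near $0$. ∎

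Let $\mathbb R^2=\{y=0\}\subset\mathbb C^2$, and let $B_r\subset\mathbb R^2$ be the disc of radius $r$ about $0$. Put $h=\frac12(x\cdot y-\varphi)$. Then $dh=y\cdot dx$ on horizontal vectors, and for $F=F(x,y,h)$,
$$X_F=(-F_y,\ F_x+yF_h).\tag{3.2}$$
A blow-up is *flat* on a set if $P=\mathbb R^2$ holds $V$-a.e. over it.

**Lemma 5.** *Let $(U,V)$ be flat on $D_R$, where $R\le\infty$. Then $U$ maps $D_R$ into $\mathbb R^2\times\{0\}$, and there it is a homeomorphism followed by a holomorphic function. For open $\omega\Subset D_R$, the measure $U_*(\nu|_\omega)$ has locally constant Lebesgue density on $\mathbb R^2\setminus U(\partial\omega)$.*

*Proof.* Lemma 4(c) gives $y=0$, and then $h=0$. For a vector field $\beta(x)$ we have $\mathcal D(\beta\cdot y)=-\operatorname{div}\beta$ when $P=\mathbb R^2$. This gives the last claim.

For a small disc $\omega$ around $w$ we have $U(w)\notin U(\partial\omega)$. The density near $U(w)$ is positive, since $\nu$ has full support. Hence $U$ is open, and (T3) applies. ∎

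## 4. Tangent maps

A *tangent map* is a limit of zooms with fixed centre and radii tending to $0$. We zoom either $u$ at $0$, or a blow-up at any point. Tangent maps are blow-ups, by Lemma 4(d).

**Lemma 6.** *A tangent map has the form $U=(v,0)$. Moreover $v^{-1}(0)=\{0\}$, and $v(w)\in P$ for $V$-a.e. $(w,P)$.*

*Proof.* The centre is isolated in its fibre. So Lemma 1 shows that $|\nabla^P\theta|^2$ is integrable near it. This integral is scale invariant, so for the zooms $(u_k,V_k)$,
$$\int_{D_R}|\nabla^P\theta|^2dV_k\to0\qquad\text{for every }R.\tag{4.1}$$
Thus $\nabla^P\theta=0$ holds $V$-a.e. off the finite set $U^{-1}(0)$. By Lemma 4(c), $\theta\circ U$ equals a constant $\bar\theta$ there.

Let $\chi$ be nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Since $U$ is proper, we may test with $F=\chi(t)$. By (2.2),
$$\sin\bar\theta\int\chi'(t)\,|\zeta|^{-1}d\nu=0.$$
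So $\bar\theta=0$, that is, $\varphi\circ U=0$. Then $\nabla^H\theta=2iz/|z|^2$ is orthogonal to $P$, which means $z\in P$.

Suppose $U(b)=0$ with $b\ne0$. Take a disc $\omega\ni b$ whose closure contains no other zero. Choose $\chi$ as above so that $\chi(t)$ vanishes near $U(\partial\omega)$. For large $k$, $u_k$ has no zero in $\bar\omega$, because the centre is isolated in its fibre. So we may test $u_k$ on $\omega$ with $F=-\chi(t)\theta$.

We have $X_F=\chi\nabla^Ht-\chi'\theta\,\nabla^H\theta$, so $\mathcal DF=2\chi|\nabla^P\theta|^2+E$. Here $E$ is continuous, vanishes near the origin of $\mathbb H$, and equals $4\chi'/|z|^2$ wherever $\theta=0$ and $\nabla^P\theta=0$. The error (2.1) contributes at most $C\kappa_k\int_\omega d(0,u_k)^{-1}d\mu_k$, which tends to $0$ by (G). Using (4.1) we obtain
$$\int_\omega\chi'(t)\,|z|^{-2}d\nu=0.$$
This is impossible, because $\chi(t\circ U)$ passes from $1$ to $0$ in $\omega$ and $\nu$ has full support. ∎

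A radial segment in $\mathbb C^2\times\{0\}$ is horizontal, so it is covered by $O(1/r)$ balls of radius $r$. By (G), the preimage of a ray under $v$ is therefore $\nu$-null.

**Lemma 7.** *For a tangent map $(v,0)$ there is a continuous action $\Phi_\lambda$ of the multiplicative group $(0,\infty)$ on $\mathbb C\setminus\{0\}$ with $v\circ\Phi_\lambda=\lambda v$.*

*Proof.* We show that each $w\ne0$ lies on a unique *lift*: a path $\gamma:(0,\infty)\to\mathbb C$ with $\gamma(1)=w$ and $v(\gamma(\lambda))=\lambda v(w)$. By properness and Lemma 3(b),

$(*)$ if $\gamma_n$ are paths and $v\circ\gamma_n$ converges uniformly on a compact interval, then the $\gamma_n$ are bounded and equicontinuous there.

*Existence.* We have $\varphi=0$, $\nabla^P\varphi=0$ and $z\in P$ almost everywhere. So $\mathcal D(-\eta(z)\varphi)=2\eta+z\cdot\nabla\eta$. By Lemma 4(a), the measure $|z|^{-2}v_*(\nu|_\omega)$ is locally invariant under dilations, away from $v(\partial\omega)\cup\{0\}$.

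Take a Euclidean ball of small radius $\delta$ around $v(w)$, and let $\omega$ be the component of its preimage containing $w$. By the invariance, $v(\omega)$ contains the radial diameter of that ball. Move inside $\omega$ to a point lying over the ray at distance $\delta/2$ from $v(w)$, in either direction, and repeat. This gives paths through $w$ with $|v(\gamma_\delta(\lambda))-\lambda v(w)|\le2\delta$ on any given compact interval. By $(*)$ they subconverge to a lift as $\delta\to0$.

*Uniqueness.* By Lemma 6 and properness, every lift extends to an arc from $0$ to $\infty$ in the Riemann sphere. Suppose two lifts through $w$ differ. Over a maximal interval on which they differ, they form a Jordan curve $\Gamma$. Since they agree at $\lambda=1$, the curve misses one of $0,\infty$. So one side of $\Gamma$ has closure missing that point.

This side has positive $\nu$-measure. So it contains a point that is not mapped to the closed ray through $v(w)$. A lift through this point never meets $\Gamma$, yet it runs from $0$ to $\infty$. This is a contradiction.

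Set $\Phi_\lambda(w)=\gamma(\lambda)$. Uniqueness gives the group law and, together with $(*)$, continuity. ∎

**Proposition 8.** *Let $U$ be a tangent map and $b\neq0$. After a unitary rotation, any tangent map $(U',V')$ of $U$ at $b$ is flat and is a homeomorphism from $\mathbb C$ onto $\mathbb R^2$.*

*Proof.* Write $U=(v,0)$ and $U'=(v',0)$. Rotate so that $v(b)=\rho e$, with $e=(1,0)$ and $\rho>0$. Let $U_k\to U'$ be the zooms. Their $z$-components are $v_k=(v(b+r_k\cdot)-v(b))/L_k$.

Since $v\in P$, in the limit $e\in P$ holds $V'$-a.e. So $P$ is the sum of $\mathbb Re$ and a real line in $\{0\}\times\mathbb C$. Also $v'\in P$, by Lemma 6. Hence $\nabla^Py_1=0$, and $\nabla^P\arg z_2=0$ where $z_2\ne0$. By Lemma 4(c), $v'_1$ is real, and $v_2'/|v_2'|$ is locally constant outside $\Gamma=(v')^{-1}(\mathbb Re)$.

*Claim: $v'$ maps $\Gamma$ bijectively onto $\mathbb Re$.* The origin has exactly one preimage, by Lemma 6. Fix $s\ne0$. Let $\Psi_k$ be the map $\Phi_{\lambda_k}$, with $\lambda_k=1+sL_k/\rho$, written in the zoomed coordinate. Then
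$$v_k\circ\Psi_k^{\pm1}=v_k\pm se+o(1)\qquad\text{locally uniformly.}$$
The orbit from $w$ to $\Psi_k^{\pm1}(w)$ has $U_k$-image of bounded length, so it stays bounded by (3.1). Any limit point of $\Psi_k(0)$ is therefore a preimage of $se$.

Suppose $v'(w)=v'(\tilde w)=se$. Then $\Psi_k^{-1}(w)$ and $\Psi_k^{-1}(\tilde w)$ both tend to $0$, the only zero of $v'$. Let $I_k$ be the segment between them, so that $\operatorname{diam}U_k(I_k)\to0$. The path $\Psi_k(I_k)$ joins $w$ to $\tilde w$. Since $U\circ\Phi_\lambda=\delta_\lambda\circ U$, its image has diameter $\lambda_k\operatorname{diam}U_k(I_k)\to0$. By (3.1), $w=\tilde w$. This proves the claim.

Since $v'$ is proper, $\Gamma\cup\{\infty\}$ is a Jordan curve. Let $n_+$ and $n_-$ be the values of $v_2'/|v_2'|$ on its two sides.

Test with $F=\chi(|z|^2)\langle z,ie'\rangle$, where $e'\in\mathbb C^2$, and $\chi$ is nonincreasing, vanishes for large arguments and has $\chi'(0)<0$. Then $X_F=-\chi e'+2\chi'\langle z,ie'\rangle\,iz$. Since $P$ is Lagrangian and contains $z$, we get $\mathcal DF=-2\chi'\langle z,e'\rangle$. Thus
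$$\int\chi'(|v'|^2)\,v_2'\,d\nu'=0,$$
which forces $n_+=-n_-$.

Rotate so that $n_\pm=\pm1$. As $\Gamma$ is $\nu'$-null, $U'$ is flat. By Lemma 5 it is a proper branched covering of $\mathbb R^2$, and by the claim it has one sheet. ∎

## 5. Regularity from small tilt and degree one

Let $Q$ be a Lagrangian plane, and rotate the zoom $u_{a,r}$ so that $Q=\mathbb R^2$. We say that $D_r(a)$ is *$\varepsilon$-flat over $Q$* if $L(a,r)^{3/4}\le\varepsilon$ and the zoom satisfies the following two conditions.

- **(F1)** $\int_{D_1}|P-\mathbb R^2|^2\,d\mu_{a,r}\le\varepsilon^2$.
- **(F2)** There is an open set $O$ with $0\in O\subset D_{1/2}$, such that $|x|>c_0$ on $\partial O$ and $\deg(x,O,0)=\pm1$.

Here planes are identified with their orthogonal projections, and $x$ is the $x$-component of the zoom.

**Observation.** Suppose a blow-up maps a neighbourhood of $0$ homeomorphically onto $B_{3c_0}$. By (3.1), the preimage $O$ of $B_{2c_0}$ in that neighbourhood lies in $D_{1/2}$. So (F2) holds for every map that is uniformly close to this blow-up on $D_1$.

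**Lemma 9.** *There are $\tau\in(0,\frac12)$ and $\varepsilon_0,c_1,C_1>0$ with the following property. Let $D_r(a)$ be $\varepsilon$-flat over $Q$, with $\varepsilon+|a|+r<\varepsilon_0$. Then $D_{\tau r}(a)$ is $\varepsilon'$-flat over some $Q'$, where*
$$\varepsilon'=\varepsilon\left(\frac{L(a,\tau r)}{L(a,r)}\right)^{3/4},\qquad|Q'-Q|\le C_1\varepsilon .$$
*Moreover, $u_{a,r}$ satisfies $|x|\ge c_1$ on $\bar D_\tau\setminus D_{\tau^2}$.*

*Proof.* We argue by compactness. Take zooms $u_k$ that are $\varepsilon_k$-flat over $\mathbb R^2$, with $\varepsilon_k+|a_k|+r_k\to0$. It suffices to prove the conclusions along a subsequence, with $\tau,c_1,C_1$ independent of the sequence. We may assume that $u_k$ converges to a blow-up $(U,V)$, which is flat on $D_1$.

**Step 1: the degree.** Put $B=B_{c_0/2}$. Fix a large $k$ and its set $O_k$ from (F2). By uniform convergence, $U(\partial O_k)$ misses $\bar B$, and $U$ has degree $\pm1$ on $O_k$ over each point of $B$. By Lemma 5, all local indices of $U$ are nonzero and have the same sign. So $U$ maps $\omega=O_k\cap U^{-1}(B)$ homeomorphically onto $B$, and $U(\partial\omega)\subset\partial B$. By Lemma 5, (L) and (G),
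$$U_*(\nu|_\omega)=\vartheta\,dx\quad\text{with a constant }\vartheta\simeq1.$$

Let $\ell=\operatorname{diam}U(D_\tau)\le C\tau^c$. Take $\tau$ so small that $\ell<c_0/12$. Then $\bar D_\tau\subset\omega$. By the Observation, (F2) holds at scale $\tau$ for large $k$, over any planes $Q'_k\to\mathbb R^2$.

Put $\ell'=\operatorname{diam}U(D_{\tau^2})\ge c\tau^C$. By (3.1), the preimage of $B_{2c_0\ell'}$ in $\omega$ lies in $D_{\tau^2}$. This gives the last assertion of the lemma. It remains to prove (F1) at scale $\tau$.

**Step 2: linearization.** Put $T=|\nabla^Py|\simeq|P-\mathbb R^2|$ and $S_{jl}=\nabla^Px_j\cdot\nabla^Py_l$. Since $P$ is Lagrangian, $S$ is symmetric, $|S|\le T$, and $\nabla^Px_j\cdot\nabla^Px_l=\delta_{jl}+O(T^2)$.

Replace $y$ by $y-\bar y_k$ and $h$ by $h-\bar y_k\cdot x-\bar h_k$, choosing the constants so that $y_k=y\circ u_k$ and $h_k=h\circ u_k$ have mean zero on $D_1$. This preserves $dh=y\cdot dx$ and (3.2).

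By (F1), $y_k/\varepsilon_k$ is bounded in $W^{1,2}(D_1)$. So is $h_k/\varepsilon_k$, because $\nabla h_k=y_k\cdot\nabla x_k$ and $\nabla x_k$ is bounded in $L^{q_0}$. Passing to a subsequence,
$$y_k/\varepsilon_k\to\hat y,\qquad h_k/\varepsilon_k\to\hat h\qquad\text{in }L^s(D_1)\text{ for all }s<\infty .$$

By (F1) and the $L^{q_0}$ bound, the densities of $\mu_k$ and $\varepsilon_k^{-1}S\mu_k$ are bounded in $L^{s'}$ for some $s'>1$. We may assume that they converge weakly there to $\nu$ and $\hat S\nu$, where $\hat S\in L^2(\nu)$ by Cauchy–Schwarz. Their products with $y_k/\varepsilon_k$ and $h_k/\varepsilon_k$ therefore also converge. Through $U$, we regard $\hat h,\hat y,\hat S$ as functions on $B$. Their $L^2$ norms are bounded independently of $\tau$.

Let $\eta(x)$, $\beta(x)$ and $A(x)$ be a function, a vector field and a symmetric matrix field, all in $C_c^\infty(B)$. Formula (3.2) gives
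$$\begin{aligned}
\mathcal D(-h\,\beta\cdot y)&=\beta\cdot y+h\operatorname{div}\beta+O(T^2+|y|^2+h^2),\\
\mathcal D(-\tfrac12Ay\cdot y)&=A:S+y\cdot\operatorname{div}A+O(T^2+|y|^2),\\
\mathcal D\eta&=S:D^2\eta,\\
\mathcal D(\eta h)&=\eta T^2+S:(2y\otimes D\eta+hD^2\eta).
\end{aligned}$$
Test $u_k$ on $\omega$ with these four functions. Since $\kappa_k\le C\varepsilon_k^{4/3}$, the errors (2.1) integrate to $o(\varepsilon_k)$. For the last function the error is at most $C\kappa_k(T+|y|+|h|)$, so it integrates to $o(\varepsilon_k^2)$.

Divide the first three identities by $\varepsilon_k$ and pass to the limit. In the sense of distributions,
$$\hat y=D\hat h,\qquad\hat S=D^2\hat h,\qquad\Delta^2\hat h=0 .$$
In particular $\hat h$ is smooth. The fourth identity then gives
$$\lim\varepsilon_k^{-2}\!\int_\omega\eta T^2d\mu_k=-\vartheta\int_B D^2\hat h:\big(D^2(\eta\hat h)-\eta D^2\hat h\big)=\vartheta\int_B\eta\,|D^2\hat h|^2 .$$

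**Step 3: decay.** Let $A_0=D^2\hat h(0)$ and $Q_k'=\{y=\varepsilon_kA_0x\}$. Interior estimates for biharmonic functions give $|A_0|\le C$, and $|D^2\hat h-A_0|\le C|x|$ on $B_{c_0/4}$. Moreover,
$$|P-Q_k'|^2\simeq|\nabla^P(y-\varepsilon_kA_0x)|^2=T^2-2\varepsilon_kA_0:S+\varepsilon_k^2|A_0|^2+O(\varepsilon_k^2T^2).$$
Take $0\le\eta\le1$, equal to $1$ on $B_{2\ell}$ and supported in $B_{3\ell}$. Then
$$\limsup\varepsilon_k^{-2}\int_{D_\tau}|P-Q_k'|^2d\mu_k\le C\int_B\eta\,|D^2\hat h-A_0|^2\le C\ell^4 .$$
Condition (F1) at scale $\tau$ holds for large $k$ if this is less than $\ell^{2+3/2}$. That is the case once $\tau$ is small. ∎

**Proposition 10.** *Let zooms $u_k$ of $u$ converge to a blow-up $U$. Suppose some tangent map of $U$ at $b$ is, after a rotation, a flat homeomorphism onto $\mathbb R^2$. Then on a fixed neighbourhood of $b$, for large $k$, $u_k$ is a smooth immersion with a.e. constant multiplicity. There $u_k\to U$ smoothly, and $U$ is an immersion.*

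*Proof.* Fix a small $\varepsilon>0$. Zoom $u_k$ and $U$ at $b$ by a suitable fixed factor, and rotate. We may then assume that $b=0$ and that $U$ is as close as we like to the flat tangent map.

By the Observation and the convergence $(u_k,V_k)\to(U,V)$, there is $\delta\in(0,\tau/2)$ with this property: for large $k$ and all $|a|\le\delta$, the disc of $u$ corresponding to $D_1(a)$ is $\varepsilon$-flat over $\mathbb R^2$. In Steps 1 and 2 all notation refers to such a $u_k$, and constants do not depend on $k$.

**Step 1: the image is a graph.** Iterate Lemma 9 at $a$. With $L_j=L(a,\tau^j)$, we obtain planes $Q_j(a)$, starting from $Q_0=\mathbb R^2$, such that
$$\frac1{\mu(D_{\tau^j}(a))}\int_{D_{\tau^j}(a)}|P-Q_j(a)|^2d\mu\le C\varepsilon^2L_j^{3/2},\qquad|Q_{j+1}(a)-Q_j(a)|\le C\varepsilon L_j^{3/4}.$$
The $L_j$ decay geometrically. So the $Q_j(a)$ stay within $C\varepsilon$ of $\mathbb R^2$ and converge to a plane $Q(a)$. At $\mu$-Lebesgue points of $P$ we have $Q=P$.

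Let $a,a'\in\bar D_\delta$ satisfy $\tau^{j+2}<|a-a'|\le\tau^{j+1}$. The discs $D_{\tau^{j+1}}(a')\subset D_{\tau^j}(a)$ have comparable mass, so
$$|Q(a)-Q(a')|\le C\varepsilon L_j^{3/4}.$$
The vector $z(a')-z(a)$ has length at most $CL_j$. By the last assertion of Lemma 9, its projection to $Q_j(a)$ has length at least $cL_j$. For $\varepsilon$ small, it follows that
$$|x(a')-x(a)|\simeq L_j\simeq L(a,|a-a'|).\tag{5.1}$$

Thus $x$ is injective and quasiconformal on $D_\delta$. Its image contains a fixed disc $B$ about $0$, and $y$ is a Lipschitz function of $x$. By (T4), the tangent plane to the graph of this function is a.e. $Q$. By (5.1), $Q$ is a $3/4$-Hölder function of $x$. Since $Q$ is Lagrangian,
$$y=Df(x)\ \text{ on }B,\qquad Df(0)=0,\qquad\|D^2f\|_{C^{0,3/4}}\le C\varepsilon .$$

**Step 2: the multiplicity is constant.** Regard $N$ as a function of $x$. Then $x_*\mu=N\mathcal A\,dx$, where $\mathcal A=\mathcal A(x,Df,D^2f)$ is the area element of the graph.

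Let $f_s$ be the mollification of $f$ at scale $s$ by an even kernel, and let $\mathcal A_s$ be the area element of the graph of $Df_s$. Locally in $B$,
$$|Df_s-Df|\le Cs^{7/4},\quad|D^2f_s-D^2f|\le Cs^{3/4},\quad|D^3f_s|\le Cs^{-1/4},\quad|D^4f_s|\le Cs^{-5/4}.$$
For $\beta\in C_c^\infty(B,\mathbb R^2)$, test with
$$F=-\mathcal A_s^{-1}\,\beta\cdot(y-Df_s).$$
On the graph of $Df_s$, the field $X_F$ is tangent and has $x$-component $\beta/\mathcal A_s$. So its Riemannian tangential divergence there is exactly $\mathcal A_s^{-1}\operatorname{div}\beta$.

Between the two graphs we have $|DF|\le C$, $|D^2F|\le Cs^{-1/4}$ and $|\partial_yD^2F|\le Cs^{-5/4}$. So passing to the point and tangent plane of the graph of $Df$ over the same $x$ changes the divergence by at most
$$C\big(s^{-1/4}s^{3/4}+s^{-5/4}s^{7/4}\big)\le Cs^{1/2}.$$
Therefore (S) gives $\int N(\mathcal A/\mathcal A_s)\operatorname{div}\beta\,dx=O(s^{1/2})$. Letting $s\to0$ shows that $N$ is constant on $B$.

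**Step 3: smooth convergence.** Testing with $F=\eta(x)$ now shows that $f_k$ is critical for $\int\mathcal A_k(x,Df,D^2f)\,dx$. The integrands converge smoothly to $\sqrt{\det(I+(D^2f)^2)}$, which is uniformly convex for small $D^2f$. By (T5), the $Df_k$ are smooth, with uniform interior bounds.

By (T4) in isothermal coordinates, $x_k^{-1}:B\to D_\delta$ is smooth and conformal for the induced metric of the graph. It is therefore harmonic for that metric, and its derivatives obey uniform interior bounds.

By (5.1), $x\circ U$ is injective on $D_\delta$, and $x_k^{-1}$ converges to its inverse. This limit is injective and conformal, so its differential is invertible. Hence $x_k$ and $y_k=Df_k(x_k)$ converge smoothly near $0$ to an immersion. The Legendrian condition gives smooth convergence of $\varphi_k$ as well. ∎

## 6. Proof of the Theorem

**Singular points are isolated.** Take any $r_k\to0$. A subsequence of $u_{0,r_k}$ converges to a tangent map $U=(\hat v,0)$. By Propositions 8 and 10, the convergence is smooth on compact subsets of $\mathbb C\setminus\{0\}$, and $\hat v$ is a conformal immersion there. By the $L^{q_0}$ bound, the convergence also holds in $W^{1,2}_{loc}(\mathbb C)$.

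Call a point *regular* if, near it, $u$ is a smooth immersion and $N$ is a.e. constant. Suppose non-regular points $w_k\ne0$ tend to $0$. Taking $r_k=|w_k|$ contradicts Proposition 10 at a limit point of $w_k/r_k$.

The point $0$ was arbitrary, so the non-regular set is locally finite. Its complement is connected, so $N$ is a.e. constant.

**The equations.** Let $v$ be the $z$-component of $u$ near $0$. On a punctured disc it is a smooth conformal Hamiltonian stationary Lagrangian immersion into the Kähler surface $(g,J)$. Its mean curvature form $\sigma=\sigma_1dw_1+\sigma_2dw_2$ satisfies the classical equations of Dazord and Oh (see [SW, (1.1)]):
$$\sum_j\nabla_j\partial_jv=J\sum_j\sigma_j\partial_jv,\qquad\partial_1\sigma_1+\partial_2\sigma_2=0,\qquad d\sigma=\pm v^*\mathrm{Ric}.\tag{6.1}$$
Here $\mathrm{Ric}$ is the Ricci form, and the sign depends on conventions. Under a zoom, $\sigma$ is pulled back by $w\mapsto rw$. So $\hat v$ satisfies the Euclidean version of (6.1), with a form $\hat\sigma$ that is the smooth limit of these pullbacks.

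**The tangent maps.** The position vector $z$ is tangent to $\hat v$. So $z/|z|^2$ is the intrinsic gradient of $\log|z|$, and its tangential divergence is zero. Thus $\log|\hat v|$ is harmonic on $\mathbb C\setminus\{0\}$. It tends to $-\infty$ at $0$ and to $+\infty$ at $\infty$. By the theorems of Bôcher and Liouville, it equals $m\log|w|$ plus a constant, with $m>0$.

The position field is $\nabla\log|\hat v|/|\nabla\log|\hat v||^2$. This expression is conformally invariant, so it equals $m^{-1}r\partial_r$. Hence $\hat v(re^{i\psi})=r^m\gamma(\psi)$, with $|\gamma|$ constant and $\langle\gamma',i\gamma\rangle=0$.

The form $\hat\sigma$ is closed, coclosed and dilation invariant. So $\hat\sigma=\lambda\,d\psi+\lambda'\,dr/r$ with constant coefficients, and (6.1) becomes
$$\gamma''+m^2\gamma=i\lambda\gamma'+i\lambda'm\gamma .$$
Pairing with $i\gamma$ gives $\lambda'=0$. Therefore
$$\gamma=A_+e^{ip\psi}+A_-e^{-iq\psi},\qquad p,q>0,\qquad pq=m^2,\qquad p-q=\lambda .$$
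Since $|\gamma|$ is constant, $A_+$ and $A_-$ are Hermitian orthogonal. Since $\langle\gamma',i\gamma\rangle=0$, we have $p|A_+|^2=q|A_-|^2$. So both are nonzero, and periodicity makes $p$ and $q$ integers. Thus $\hat v=cRv_{p,q}$ with $c>0$ and $R\in U(2)$.

**The alternative.** The ratio $L(0,r/2)/L(0,r)$ is continuous in $r$. Its limit values as $r\to0$ lie in the countable set of numbers $2^{-\sqrt{pq}}$, so it converges. Hence $m\ge1$ is the same for all tangent maps, and $L(0,r)=O(r^{1-\delta})$ for every $\delta>0$.

Smooth subconvergence of all sequences of zooms gives
$$|\nabla v|\le CL(0,|w|)/|w|,\qquad|\sigma|\le C/|w|.$$
In particular, $\nabla v\in L^s$ for all $s<\infty$.

Put $\Xi=\sigma_1-i\sigma_2$. By (6.1), $|\bar\partial\Xi|\le C|\nabla v|^2$ on the punctured disc. Subtracting the Cauchy transform of $\bar\partial\Xi$ leaves a holomorphic function of size $O(1/|w|)$. So
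$$\Xi=\frac{\varrho}{w}+\Xi_0,\qquad\varrho\in\mathbb C,\qquad\Xi_0\in W^{1,s}\ \text{ for all }s<\infty .$$
Zooming and comparing with $\hat\sigma=(p-q)\,d\psi$ gives $\varrho=-i(p-q)$. So $(p,q)$ is the same for all tangent maps at $0$.

If $p\ne q$, alternative 2 holds, because $s(r)\simeq L(0,r)$ by Lemma 3(c).

If $p=q$, then $\sigma\in W^{1,s}$ for all $s<\infty$. A point has zero capacity, so (6.1) holds weakly across $0$. The system expresses $\Delta v$ as a smooth function of $(v,\nabla v,\sigma)$, and $\bar\partial\Xi$ as a smooth function of $(v,\nabla v)$, both at most quadratic in $\nabla v$. Linear elliptic estimates give $v\in W^{2,s}$, and then smoothness of $v$ and $\sigma$ by iteration. The Legendrian condition makes $u$ smooth.

Finally, $v$ is nonconstant and $|\Delta v|\le C|\nabla v|$. The Hartman–Wintner theorem [HW] then gives $\partial_wv=Aw^n+o(|w|^n)$, with $A\ne0$ and an integer $n\ge0$. So $0$ is an immersion point or a branch point. ∎
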